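# The exact complexity of separating Kolmogorov–Loveland randomness from Martin-Löf randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrović constructed arbitrarily small effective open sets, each containing a sequence on which all Kolmogorov–Loveland (KL) betting strategies obey computable capital bounds. Liu and Meng then proved that some KL-random sequence is not Martin-Löf (ML) random, and Kjos-Hanssen found one computable in $0^{(5)}$. We determine the optimal levels in these results. There is such a sequence computable in $0'''$, whereas every KL-random sequence computable in $0''$ is ML-random. The jumps of the separating sequences are exactly the degrees $\ge \mathbf 0'''$. In Petrović's theorem one sequence can serve for all the open sets if the bounds are allowed to be $0''$-computable, but not if they are $0'$-computable. A measure concentrated on separating sequences can be $0''$-computable, but not $0'$-computable.

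## 1. Introduction

Let $S_1,S_2,\dots$ be a standard enumeration of the partial computable non-monotonic betting strategies with initial capital 1. Write $\operatorname{cap}_e(X)$ for the supremum of the capital of $S_e$ on $X\in2^{\mathbb N}$. The sequence $X$ is *KL-random* if $\operatorname{cap}_e(X)<\infty$ for all $e$. Call $X$ *separating* if it is KL-random and not ML-random.

### Previous results

- Petrović [P] proved that there are a computable function $h$ and effective open sets of arbitrarily small measure, each containing some $X$ with $\operatorname{cap}_e(X)\le h(e)$ for all $e$. The sequence may depend on the open set.
- Liu and Meng [LM] proved that separating sequences exist. They constructed a measure whose support fails one ML-test and under which almost every sequence is KL-random.
- Kjos-Hanssen [K, Theorem 1.4] obtained such a measure computable in $0^{(4)}$, and a separating sequence computable in $0^{(5)}$. His proof also gives $0^{(5)}$-computable capital bounds. He left open whether the levels $0^{(4)}$ and $0^{(5)}$ are optimal.

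To my knowledge, the known restrictions on the complexity of these objects were the following. A separating sequence satisfies $X'\ge_T0''$ [NST]. A measure concentrated on separating sequences is not computable [K]. Both halves of a computable splitting of a $\Delta^0_2$ KL-random sequence are ML-random [MMNRS].

### New results

**Theorem A.** There are an ML-test $(O_k)$, a $0''$-computable function $h$, and a $0''$-computable probability measure $\mu$ such that:

1. $\operatorname{supp}\mu\subseteq\bigcap_kO_k$;
2. $\mu\{X:\operatorname{cap}_e(X)\le h(e)\text{ for all }e\}\ge1/2$;
3. $\mu$-almost every sequence is KL-random.

**Theorem B.** If $X$ is separating, then:

1. $X'\ge_T0'''$;
2. $X\not\le_T0''$;
3. no $0'$-computable function $h$ satisfies $\operatorname{cap}_e(X)\le h(e)$ for all $e$.

In particular, KL-randomness and ML-randomness coincide on the $\Delta^0_3$ sequences, which include the $\Delta^0_2$ sequences and the left-c.e. reals.

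**Corollary C.** The jumps of separating sequences are exactly the Turing degrees $\ge\mathbf 0'''$. The least $n$ for which each of the following objects can be computable in $0^{(n)}$ is as shown.

| Object | Previous upper bound | Exact value |
|---|---|---|
| A separating sequence | 5 | **3** |
| A probability measure concentrated on separating sequences | 4 | **2** |
| A function bounding $e\mapsto\operatorname{cap}_e(X)$ for some non-ML-random $X$ | 5 | **2** |

Moreover, $X$ is ML-random if and only if $e\mapsto\operatorname{cap}_e(X)$ has a computable upper bound.

The proof of Theorem A uses Petrović's modulo sets within the scheme of Liu and Meng. In that scheme, constraints with short descriptions are placed on disjoint finite sets of positions, and each strategy is likely either to read a whole set or to miss a fixed fraction of it. We replace their weak limit by a point of minimal norm in an intersection of convex sets. The quality of a block is then certified by comparing real numbers, which $0''$ can do.

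Theorem B applies to all separating sequences, however they are constructed. Its proof uses strategies that take some bits of $X$ as coins and use them to decide which intervals to skip. A second strategy, which reads the coins last, shows that the coins cannot be unfavourable too often.

## 2. Conventions and quoted facts

The fair-coin measure is $\lambda$. The *density* of $V\subseteq2^F$, for finite $F$, is $|V|/2^{|F|}$. We write $g^{(k)}$ for the $k$th iterate of a function $g$.

A strategy computes, from the bits seen so far, an unread position and a fair bet on it. It may diverge. Partial and total strategies define the same randomness notion (see [MMNRS]).

We take stakes to be rational. This does not affect the results. Given a real-valued capital function $d$, approximate the increments of $(1+d)/2$ by rationals with total error below $1/4$. This uniformly gives a rational strategy with capital at least $d/2$.

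Suppose that $V$ is a set of assignments to finitely many unread positions, with density at most $p$. A strategy can *stake $x$ on $V$*: it opens an account of size $x$ and keeps it proportional to the conditional probability of $V$ while reading those positions. The account ends with at least $x/p$ if the true assignment lies in $V$. Several accounts can run in parallel when they use the same reading order. We repeatedly use the following observation:

> If the stakes sum to at most 1, and infinitely many accounts end above a fixed positive constant, then the capital is unbounded.

Besides the limit lemma and the existence of a universal ML-test, we use three published results, in relativized form.

- **(F1)** If $Y_0\oplus Y_1$ is KL-random relative to $Z$, then $Y_0$ or $Y_1$ is ML-random relative to $Z$ [MMNRS, Theorem 12].
- **(F2)** If $D$ is c.e. in $Z$ and $Z\oplus D$ computes a sequence that is ML-random relative to $Z$, then $Z'\le_TZ\oplus D$. This is Kučera's consequence of Arslanov's completeness criterion; see [DH].
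- **(F3)** For every $D$, almost every $R$ satisfies $(R\oplus D)'\equiv_TR\oplus D'$. If $B\le_TR\oplus D$ for a set of $R$ of positive measure, then $B\le_TD$. See [DH].

## 3. Proof of Theorem A

Let $Q_e^T(X)$ be the set of positions that $S_e$ reads in its first $T$ computation steps on $X$. We arrange that at most one bit is read per step and that $Q_e^T(X)\subseteq[0,T)$.

The *view* of $S_e$ at time $T$ is the subcube of sequences that agree with $X$ on $Q_e^T(X)$. The views at time $T$ partition $2^{\mathbb N}$. These partitions refine as $T$ grows, and the capital is a $\lambda$-martingale with respect to them.

### 3.1 Choosing blocks

Give the pairs $(e,X)$ the probability measure $\mathbb P=\sum_{e\ge1}2^{-e}\delta_e\times\lambda$. Norms are taken in $L^2(\mathbb P)$. For a finite nonempty set $A$ of positions, define the unread fractions
$$u_A^T(e,X)=\frac{|A\setminus Q_e^T(X)|}{|A|},\qquad u_A=\lim_Tu_A^T .$$
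Thus $0\le u_A\le u_A^T$, and at each point $u_A^T=u_A$ for all large $T$.

Let $K_N$ be the closed convex hull of $\{u_{\{n\}}:n\ge N\}$. It contains $u_A$ whenever $A\subseteq[N,\infty)$. Put
$$\rho_N=\inf_{v\in K_N}\|v\|^2,\qquad \rho=\sup_N\rho_N\le1 .$$
The number $\rho_N$ is the infimum of the computable reals $\|\sum_n\alpha_nu^T_{\{n\}}\|^2$, over all $T$ and all finite rational convex combinations with $n\ge N$. So the $\rho_N$ are uniformly $0'$-computable, and $\rho$ is $0''$-computable.

The parallelogram law gives
$$\|v-w\|^2\le2\|v\|^2+2\|w\|^2-4\rho_N\qquad(v,w\in K_N).\tag{1}$$
Hence the points of minimal norm in the decreasing sets $K_N$ form a Cauchy sequence. Their limit $u$ lies in every $K_N$ and satisfies $0\le u\le1$ and $\|u\|^2=\rho$.

**Lemma 1.** For all $N$ and $L\ge1$ there is $A\subseteq[N,\infty)$ with $|A|=L$ and
$$\|u_A-u\|^2+\mathbb P(u=0<u_A)\le3/L .$$

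*Proof.* Since $u$ lies in every $K_{N'}$, there are finite convex combinations $v_1,\dots,v_L$ of the $u_{\{n\}}$, with pairwise disjoint index sets in $[N,\infty)$, such that $\|v_i-u\|\le L^{-2}$. Choose indices $n_i$ independently, using the coefficients of $v_i$ as probabilities. Let $A=\{n_1,\dots,n_L\}$.

The mean of $u_A$ is $\bar v=\frac1L\sum_i v_i$. By independence,
$$\mathbb E\|u_A-u\|^2=\|\bar v-u\|^2+L^{-2}\sum_i\mathbb E\|u_{\{n_i\}}-v_i\|^2\le2/L .$$
Also $\mathbb E\,\mathbb P(u=0<u_A)\le\sum_i\int_{u=0}v_i\,d\mathbb P\le1/L$. So some choice of $A$ works. ∎

A *parameter* is a tuple $\pi=(\varepsilon,\gamma,q,N)$, where $\varepsilon,\gamma,q$ are positive rationals, $\gamma\le1$, and $N\in\mathbb N$. Put $\delta=\varepsilon\gamma^2/36$. The parameter is *sound* if
$$\rho<q<\rho_N+\delta .$$
A pair $(A,T)$ is *acceptable* for $\pi$ if
$$A\subseteq[N,T),\qquad\|u_A^T\|^2<q,\qquad\mathbb P(0<u_A^T<2\gamma)<\varepsilon .$$
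Soundness is c.e. in $0''$. Acceptability is c.e. without an oracle.

**Lemma 2.**

(a) For every rational $\varepsilon>0$ there is a sound $\pi=(\varepsilon,\gamma,q,N)$, with $\gamma$ as small and $N$ as large as desired, which has acceptable pairs with $|A|=L$ for all sufficiently large $L$.

(b) If $\pi$ is sound and $(A,T)$ is acceptable for $\pi$, then
$$\mathbb P(u_A<\gamma,\ u\ge\tfrac32\gamma)\le\varepsilon,\qquad \mathbb P(u_A^T>0,\ u<\tfrac32\gamma)\le2\varepsilon .$$

*Proof.* (a) Choose $\gamma$ with $\mathbb P(0<u<3\gamma)<\varepsilon/2$. Then choose $N$ and $q$ to make $\pi$ sound. Take $A$ from Lemma 1. We have
$$\{0<u_A<2\gamma\}\subseteq\{u=0<u_A\}\cup\{0<u<3\gamma\}\cup\{|u_A-u|>\gamma\}.$$
So for large $L$ both $\|u_A\|^2<q$ and $\mathbb P(0<u_A<2\gamma)<\varepsilon$. The same inequalities hold for $u_A^T$ when $T$ is large.

(b) Since $0\le u_A\le u_A^T$ and $u_A\in K_N$,
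$$\|u_A^T-u_A\|^2\le\|u_A^T\|^2-\|u_A\|^2<q-\rho_N<\delta .$$
By (1), $\|u_A-u\|^2<4\delta$, so $\|u_A^T-u\|^2<9\delta$. By Chebyshev's inequality, each of $|u_A-u|$ and $|u_A^T-u|$ exceeds $\gamma/2$ with probability at most $\varepsilon$. This gives the first bound. Together with $\mathbb P(0<u_A^T<2\gamma)<\varepsilon$, it gives the second. ∎

### 3.2 The construction

Following [P], let
$$C(A,m,o)=\Big\{X:\sum_{n\in A}X(n)\equiv o\pmod m\Big\}.$$
If a subcube $J$ leaves at least $k\ge1$ positions of $A$ free, Fourier inversion on $\mathbb Z/m\mathbb Z$ gives
$$|m\,\lambda(C(A,m,o)\mid J)-1|\le m\cos^k(\pi/m).$$
Thus from $t\ge1$, $\gamma\le1$ and $m\ge2$ we can compute $L(t,\gamma,m)\ge m$ with the following property. Whenever $|A|=L(t,\gamma,m)$, $C=C(A,m,o)$, and $J$ leaves at least $\gamma|A|-1$ positions of $A$ free,
$$\frac1{2m}\le\lambda(C)\le\frac2m,\qquad\frac{\lambda(C\mid J)}{\lambda(C)}\le1+2^{-t-1}.\tag{2}$$

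Stage $t\ge1$ chooses data $(\gamma_t,A_t,T_t,m_t,o_t)$. We start with $\gamma_0=1$ and $T_0=0$. Write
$$C_t=C(A_t,m_t,o_t),\qquad d_t=\mathbf 1_{C_t}/\lambda(C_t)\le2m_t,$$
$$M_t=\prod_{1\le s<t}2m_s,\qquad h(t)=2^{2t+4}M_t,\qquad\varepsilon_t=2^{-3t-6}M_t^{-2}.$$
The last three numbers depend only on the stages before $t$.

Let $c_e^T$ be the capital of $S_e$ at time $T$, frozen when it first exceeds $h(e)$. The reading of bits is not frozen. For $e\le t$ define
$$\begin{aligned}
D_{e,t}&=d_ed_{e+1}\cdots d_t,\\
G_{e,t}&=\{X:A_s\subseteq Q_e^{T_s}(X)\text{ for all }e\le s\le t\},\\
\Lambda_{e,t}&=\{X:0<u_{A_t}^{T_t}(e,X)<\gamma_t\},\\
H_{e,t}&=G_{e,t-1}\cap\{X:u_{A_t}^{T_t}(e,X)\ge\gamma_t\},
\end{aligned}$$
where $D_{e,e-1}=1$ and $G_{e,e-1}=2^{\mathbb N}$. Put $x_{e,e-1}=1$ and
$$x_{e,t}=\int_{G_{e,t}}c_e^{T_t}D_{e,t}\,d\lambda,\qquad y_{e,t}=\int_{H_{e,t}}c_e^{T_t}D_{e,t-1}\,d\lambda,\qquad z_{e,t}=h(e)\int_{\Lambda_{e,t}}D_{e,t}\,d\lambda .$$
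These are rationals, computable from the data of the stages up to $t$.

Consider the following program, which has **no oracle**. Its input is a pair of positive integers $k\le r$. The number $k$ codes data for stages $1,\dots,t-1$ and a parameter $\pi=(\varepsilon,\gamma,q,N)$.

1. Put $\gamma_t=\gamma$ and $m_t=2^r$.
2. Search for a pair $(A_t,T_t)$ acceptable for $\pi$ with $|A_t|=L(t,\gamma_t,m_t)$.
3. Choose $o_t$ to minimize $\sum_{e\le t}2^{-e}(x_{e,t}+z_{e,t})$, and output $C_t$.

By (2), any output on input $(k,r)$ has measure at most $2^{1-r}$, whether or not $\pi$ is sound. Compute $r_j$ with $\sum_{r\ge r_j}r2^{1-r}<2^{-j}$. Let $O_j$ be the union of all outputs on inputs with $r\ge r_j$. Then $(O_j)$ is an ML-test.

At stage $t$ of the actual construction, use $0''$ to search for:

- a sound $\pi$ with $\varepsilon=\varepsilon_t$, $\gamma\le\gamma_{t-1}$ and $N\ge T_{t-1}$;
- an $r\ge\max(k,t)$ such that the program halts on $(k,r)$, where $k$ codes $\pi$ and the actual earlier stages.

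The search succeeds by Lemma 2(a). Take the data produced by that run.

The blocks satisfy $A_t\subseteq[T_{t-1},T_t)$, so they are disjoint. Let $\mu$ be the product measure under which each $X{\restriction}A_t$ is uniform subject to $C_t$, and all other bits are fair. Both $\mu$ and $h$ are $0''$-computable. Moreover
$$\operatorname{supp}\mu=\bigcap_tC_t\subseteq\bigcap_jO_j,$$
which is part 1 of Theorem A.

### 3.3 Bounding the capital

We first show that
$$x_{e,t}+\sum_{s=e}^t(y_{e,s}+z_{e,s})\le2^{e+1}\qquad(e\le t).\tag{3}$$

Average over the possible residues $o_t$, with weights $\lambda(C(A_t,m_t,o_t))$. This replaces $d_t$ by 1. The function $\mathbf 1_{G_{e,t-1}}D_{e,t-1}$ is determined by the view of $S_e$ at time $T_{t-1}$, so the martingale property gives
$$\int_{G_{e,t-1}}c_e^{T_t}D_{e,t-1}\,d\lambda=x_{e,t-1}.$$
The sets $G_{e,t}$ and $H_{e,t}$ are disjoint subsets of $G_{e,t-1}$. Hence the average of $x_{e,t}$ is at most $x_{e,t-1}-y_{e,t}$. By acceptability, the average of $\sum_{e\le t}2^{-e}z_{e,t}$ is at most $h(t)M_t\varepsilon_t=2^{-t-2}$. Since $y_{e,t}$ does not depend on $o_t$, the minimizing residue satisfies
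$$\sum_{e\le t}2^{-e}(x_{e,t}+y_{e,t}+z_{e,t})\le\sum_{e\le t}2^{-e}x_{e,t-1}+2^{-t-2}.$$
Induction on $t$ gives
$$\sum_{e\le t}2^{-e}\Big(x_{e,t}+\sum_{s=e}^t(y_{e,s}+z_{e,s})\Big)\le\sum_{s=1}^t(2^{-s}+2^{-s-2})<2,$$
and (3) follows.

Fix $e$, and let $W=\{X:\operatorname{cap}_e(X)>h(e)\}$. Let $\nu$ be defined like $\mu$, but with constraints only on the blocks $A_t$ with $t\ge e$. Then $\mu\le M_e\nu$. On events determined by the first $T_t$ bits, $\nu$ has density $D_{e,t}$ with respect to $\lambda$.

The space is covered by $\bigcap_{t\ge e}G_{e,t}$ and the sets $\Lambda_{e,t}$ and $H_{e,t}$ for $t\ge e$. Fatou's lemma and the definitions give
$$\nu\Big(W\cap\bigcap_{t\ge e}G_{e,t}\Big)\le\frac{\liminf_tx_{e,t}}{h(e)},\qquad\nu(\Lambda_{e,t})=\frac{z_{e,t}}{h(e)}.\tag{4}$$

It remains to estimate $\nu(W\cap H_{e,t})$. Put
$$B_t=\{u_{A_t}^{T_t}>0\}\cap\bigcup_{s\ge t}\{u_{A_s}<\gamma_s\}.$$
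Split $B_t$ according to whether $u<\frac32\gamma_t$. Since the $\gamma_s$ are nonincreasing, Lemma 2(b) gives
$$\mathbb P(B_t)\le2\varepsilon_t+\sum_{s\ge t}\varepsilon_s\le4\varepsilon_t .$$
So the section $B_{e,t}=\{X:(e,X)\in B_t\}$ has $\lambda$-measure at most $2^{e+2}\varepsilon_t$.

For $X\in H_{e,t}$, stop at the first $T\ge T_t$ at which either $c_e^T>h(e)$, or $u_{A_s}^T(e,X)<\gamma_s$ for some $s\ge t$. Let $H^*$ be the set of $X\in H_{e,t}$ for which we stop. Then
$$W\cap H_{e,t}\subseteq H^*\subseteq(W\cap H_{e,t})\cup B_{e,t}.$$

The set $H^*$ is the disjoint union of the views at which we stop. Each such view $J$ leaves at least $\gamma_s|A_s|-1$ positions free in every $A_s$ with $s\ge t$. Indeed, at least $\gamma_s|A_s|$ are free at time $T_t$, and at most one bit is read per step. The blocks are independent under $\lambda(\cdot\mid J)$, so (2) gives
$$\nu(J)=\Big(\int_JD_{e,t-1}\,d\lambda\Big)\prod_{s\ge t}\frac{\lambda(C_s\mid J)}{\lambda(C_s)}\le2\int_JD_{e,t-1}\,d\lambda .$$

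The function $\mathbf 1_{H_{e,t}}D_{e,t-1}$ is determined by the view at time $T_t$. Under the finite measure with this density, $(c_e^T)_{T\ge T_t}$ is therefore a nonnegative martingale with integral $y_{e,t}$. The maximal inequality and the bound $D_{e,t-1}\le M_t$ now yield
$$\nu(W\cap H_{e,t})\le2\int_{H^*}D_{e,t-1}\,d\lambda\le\frac{2y_{e,t}}{h(e)}+2^{e+3}M_t\varepsilon_t.\tag{5}$$

Combining (3), (4) and (5),
$$\mu(W)\le\frac{2^{e+2}M_e}{h(e)}+\sum_{t\ge e}2^{e+3}M_t^2\varepsilon_t\le2^{-e-2}+2^{-e-2}=2^{-e-1}.$$
Summing over $e$ proves part 2. By Borel–Cantelli, $\mu$-almost every $X$ satisfies $\operatorname{cap}_e(X)\le h(e)$ for all large $e$. Every strategy has infinitely many indices, so part 3 follows. ∎

## 4. Tools for the lower bounds

In Sections 4–6, fix a separating sequence $X$. The notation of Section 3 is no longer in force.

### 4.1 Locating the non-randomness

Let $(U_r)$ be a universal ML-test. Choose computable clopen approximations $U_r[b]$ that increase with $b$, decrease with $r$, and depend only on the first $b$ bits. For $a\ge1$ let
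$$V(a,b)=\{X^*:\text{every sequence agreeing with }X^*\text{ on }[a,\infty)\text{ lies in }U_{2\cdot4^a}[b]\}.$$
This set depends only on the bits in $[a,b)$. It increases with $b$, decreases with $a$, and has measure at most $2^{-2\cdot4^a}$.

No finite variant of $X$ is ML-random, so we may define
$$\beta(a)=\min\{b:X\in V(a,b)\},\qquad g(a)=2\beta(a).$$
Both functions are nondecreasing, and the measure bound gives $\beta(a)\ge a+2\cdot4^a$. The value $\beta(a)$ is found by reading only $X{\restriction}[a,\beta(a))$.

The next lemma is the argument of [NST].

**Lemma 3.** For every computable function $\varphi$, we have $\beta(a)>\varphi(a)$ for all large $a$.

*Proof.* Otherwise, the strategy that reads from left to right and stakes $2^{-a}$ on $V(a,\varphi(a))$ for every $a\ge1$ has unbounded capital. ∎

Put $a_0=1$ and $a_{j+1}=g(a_j)$. Call the intervals $I_j=[a_j,a_{j+1})$ *segments*. Let $Z$ be the concatenation of the strings $X{\restriction}[a_j,\beta(a_j))$. Let $Y$ be the concatenation of the strings $X{\restriction}[\beta(a_j),a_{j+1})$, and write $Y=Y_0\oplus Y_1$. We record four facts.

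- $Y,Z\le_TX$, and $Z$ computes the sequence $(a_j)$.
- $Y$ is KL-random relative to $Z$. Indeed, a strategy on $X$ can simulate a $Z$-computable strategy on $Y$. It reads bits of $Z$, without betting, to answer oracle queries and to locate the requested bits of $Y$.
- For $m\ge1$, at least $2\cdot4^m$ bits of $Y$ lie before position $a_m$.
- For $v\ge2$, the interval $[v,g^{(2)}(v))$ contains a segment. Indeed, if $i$ is least with $a_i\ge v$, then $a_i\le g(v)$ and $a_{i+1}\le g^{(2)}(v)$.

### 4.2 Cells, heads and bodies

Let $n\ge1$, and let $E$ be a finite set given by a decision procedure. A strategy using this procedure need not know $\max E$. Cut $[n,\infty)$ into *cells*, starting a new cell at $n$ and at each element of $E$ above $n$. The last cell is infinite.

Each cell is assigned a positive *head length* $\ell$. Its *head* consists of its first $\ell$ positions, or the whole cell if the cell is shorter. The rest is its *body*. Bodies are disjoint from $E$. We ignore empty bodies, so every body has a head of full length.

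A body starting at $v$ is *long* if it contains $[v,g^{(2)}(v))$. In that case $g^{(2)}(v)$ is its *checkpoint*. The infinite body is long, and every long body contains a segment. A strategy reading a body from left to right recognizes the checkpoint upon reaching it, without using any bit outside that body.

### 4.3 Splitting a bet

Let $F$ be a finite set of positions, divided into heads and bodies. Let $V\subseteq2^F$ have density at most $p^2$. For an assignment $z$ to the bodies, let $V_z$ be the set of head assignments that complete $z$ to a member of $V$. Put
$$V^*=\{z:V_z\text{ has density}>p\}.$$
By Markov's inequality, $V^*$ has density at most $p$.

Reveal the body bits in increasing order and follow the conditional probability of $V^*$. The *factor* at a position is this probability after the bit is revealed, divided by its value before. If the denominator is zero, the factor is 1. A factor depends only on the body bits up to its position, and its two possible values average to 1.

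Suppose that a strategy has read some bodies and skipped the others. It can then read the skipped positions in increasing order, multiplying an account by the factor at each of them. These are fair bets. We call this *staking on $V^*$ along the skipped bodies*.

**Lemma 4.** Fix $z\in V^*$. Assign each body independently and uniformly to one of $K$ classes. For any specified class, with probability at least $1/K$ the factors in that class have product at least $p^{-1/K}$.

*Proof.* The product of all the factors is the reciprocal of the density of $V^*$, so it is at least $1/p$. Hence some class always has product at least $p^{-1/K}$. The classes are symmetric. ∎

## 5. Two lemmas about finite decidable sets

In our applications, $E$ is the set of stages at which a convergent approximation changes. The first lemma says that $E$ cannot meet too many consecutive segments. The second says that $E$ cannot pause and resume too often.

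Put $\theta(j)=j+3\cdot4^{a_j}$ and $\Theta=\theta\circ\theta$. These functions are increasing and $Z$-computable.

**Lemma 5.** Let $(E_\sigma)$ be uniformly decidable sets indexed by binary strings, with $E_\sigma\subseteq E_\tau$ whenever $\sigma\preceq\tau$. Suppose that $E_{X\restriction n}$ is finite for every $n$. Then for all large $j$ there is $i\in[j,\Theta(j)]$ with $I_i\cap E_{X\restriction a_j}=\varnothing$.

*Proof.* Divide $[1,\infty)$ into *rounds*, the first starting at 1. In a round starting at $n$, form the cells given by $n$ and $E_{X\restriction n}$, all with head length $n$. Let $b$ be the first checkpoint. The round is $F=[n,b)$, and the next round starts at $b$. Truncate the last body of the round at $b$. Every body $[v,w)$ of the round then satisfies
$$w\le g^{(2)}(v).\tag{6}$$
We will show that all but finitely many rounds satisfy
$$b\le g^{(3\cdot4^n)}(n).\tag{7}$$

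*Bad head assignments.* Fix a round, and let $z$ be the restriction of $X$ to its bodies. For $n\le a<c\le b$, regard $V(a,c)$ as a subset of $2^F$, and form $V^*(a,c)$ with $p=2^{-4^a}$. The set $V^*(a,c)$ depends only on the body bits in $[a,c)$, and it increases with $c$.

Call $[a,c)$ *marked* if $z\in V^*(a,c)$. Call the round *rich* if there are $4^n$ marked intervals no two of which meet the same body. In a rich round, select the first such family in a fixed effective ordering. All these notions, and $b$ itself, are computable from $X{\restriction}n$ and $z$.

Now let the head assignment vary uniformly, with $X{\restriction}n$ and $z$ fixed. Call a marked interval $[a,c)$ *profitable* if the factors of $V^*(a,b)$, over the bodies whose head is $0^n$, have product at least $2^a$. Since $4^a/2^n\ge a$, Lemma 4 shows that this has probability at least $2^{-n}$.

The factors of $V^*(a,b)$ outside $[a,c)$ equal 1. This is because the conditional probability is constant before $a$, and equals 1 once the body bits below $c$ are known. Profitability therefore depends only on the heads of the bodies that meet $[a,c)$. So the selected intervals are profitable independently.

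Call a head assignment *bad* if one of the following holds.

- **(B1)** The last head of the round is $0^n$.
- **(B2)** Together with $z$, it satisfies $V(a,c)$ for some unmarked interval $[a,c)\subseteq F$.
- **(B3)** The round is rich, and no selected interval is profitable.

Event (B1) has probability $2^{-n}$. For (B2) it suffices, for each $a$, to consider the largest $c$ for which $[a,c)$ is unmarked. So (B2) has probability at most $\sum_{a\ge n}2^{-4^a}\le2^{-n}$. Event (B3) has probability at most $(1-2^{-n})^{4^n}\le2^{-n}$.

*First strategy.* Read $X(0)$. In each round, read the bodies until the first checkpoint, leaving the heads unread. Then stake $2^{-n}$ on the set of bad head assignments, reading all heads of the round. This returns at least $1/3$ whenever the true heads are bad. Since $X$ is KL-random, the true heads are bad in only finitely many rounds.

*Second strategy.* Read $X$ up to the start of a round from which on the heads are never bad. In each round from then on, move from left to right. Read every head, skip the bodies with head $0^n$, and read the other bodies until a checkpoint is found. Since (B1) fails, this procedure stops exactly at $b$.

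Then, for all $a\in[n,b)$ in parallel, stake $2^{-a}$ on $V^*(a,b)$ along the skipped bodies. Afterwards $X{\restriction}b$ has been read, and the next round can begin. The stakes over all rounds sum to at most 1. Since (B3) fails, every rich round returns at least 1. So only finitely many rounds are rich.

*Proof of (7).* Suppose that a round violates (7) and that its heads are not bad. Put $n_k=g^{(k)}(n)$. Since (B2) fails, the intervals $[n_{3k},n_{3k+1})$ with $k<4^n$ are marked. If a body $[v,w)$ met the $k$th of them and a later one, we would have $v<n_{3k+1}$ and
$$w>n_{3k+3}=g^{(2)}(n_{3k+1})\ge g^{(2)}(v),$$
contrary to (6). So the round is rich. Hence (7) holds in all but finitely many rounds.

*Conclusion.* Let $j$ be large. By (7), the round containing $a_j$ ends at some $n\in(a_j,a_{\theta(j)}]$. The following round ends no later than $a_{\Theta(j)}$. Its last body contains a segment $I_i$ with $j\le i\le\Theta(j)$. This body avoids $E_{X\restriction n}\supseteq E_{X\restriction a_j}$. ∎

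The next proof is a "fireworks" argument, in which one guesses at random when to wait for a computation. The method goes back to Kurtz and Kautz, and it was applied to gamblers in [BDS]. Here the guesses are taken from $X$ itself.

**Lemma 6.** Let $(E_\tau)$ be uniformly decidable sets indexed by binary strings. Suppose that $E_m:=E_{Y_1\restriction m}$ is finite for every $m\ge1$. Call $i\ge m$ an *$m$-revival* if
$$I_i\cap E_m=\varnothing\quad\text{and}\quad I_{i+1}\cap E_m\ne\varnothing .$$
Then for all large $m$ there are fewer than $2^m$ $m$-revivals. The same holds with $Y_0$ in place of $Y_1$.

*Proof.* The two cases are symmetric. Suppose that infinitely many $m$ have at least $2^m$ revivals.

Cut $Y_0$ into consecutive strings of lengths $1,2,3,\dots$, and read the $m$th as an integer $k_m<2^m$. The bits of $k_m$ and of $Y_1{\restriction}m$ lie before position $a_m$.

Let $N_j(m)$ be the number of $m$-revivals $i\le j-2$. It is computable from $Z\oplus Y_1$. For $m\le j$ it is also computable from $X{\restriction}a_j$.

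Put $j_0=1$. Let $j_{t+1}$ be the least $j>j_t$ such that $N_j(m)\ge2^m$ for some $m\in[j_t,j)$. Our assumption ensures that it exists. Define
$$f(m)=N_{j_{t+1}}(m)\qquad(j_t\le m<j_{t+1}).$$
Then $f\le_TZ\oplus Y_1$. A $Z$-computable strategy on $Y$ can compute $f(m)$ by reading bits of $Y_1$, and then stake $2^{-m}$ on the event $k_m=f(m)$. Since $Y$ is KL-random relative to $Z$, there is $t_0$ such that
$$k_m\ne f(m)\qquad(m\ge j_{t_0}).\tag{8}$$

Consider the following left-to-right strategy on $X$. Suppose that it has read $X{\restriction}a_j$, where $j_t\le j<j_{t+1}$ and $t\ge t_0$. It can compute $j_t$ from these bits. For each $m\in[j_t,j]$ with $N_j(m)=k_m$, it searches for the least element of $E_m\cap[a_j,\infty)$. If there are such $m$, it lets $b$ be the largest element found and stakes $2^{-j}$ on $V(a_j,b)$.

Each search halts. Indeed, $f(m)\ge N_j(m)=k_m$, and the inequality is strict by (8). So there is an $m$-revival $i\ge j-1$, and $E_m$ meets $I_{i+1}\subseteq[a_j,\infty)$.

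For each $t\ge t_0$, choose $m\in[j_t,j_{t+1})$ with $f(m)\ge2^m$. Let $j$ be the $(k_m+1)$st $m$-revival, so that $m\le j<j_{t+1}$. Two $m$-revivals are never adjacent, so $N_j(m)=k_m$. Since $I_j$ avoids $E_m$, the strategy finds $b\ge a_{j+1}$ at step $j$. Thus $X\in V(a_j,b)$, and this account returns at least 1.

The capital is therefore unbounded, contradicting the KL-randomness of $X$. ∎

## 6. Proof of Theorem B

### Part 1: the jump

We prove the stronger statement
$$Z'\ge_T0'''.\tag{9}$$

Let $P$ be a $\Pi^0_3$ set. Finiteness of a c.e. set is $\Sigma^0_2$-complete, so there are uniformly c.e. sets $W_{k,n}$ such that $k\in P$ if and only if every $W_{k,n}$ is finite. Let $E_{k,n}$ be the set of stages at which some $W_{k,n'}$ with $n'\le n$ receives a new element. These sets are uniformly decidable and increase with $n$. We claim that
$$k\in P\iff\text{for all large }j\text{ there is }i\in[j,\Theta(j)]\text{ with }I_i\cap E_{k,a_j}=\varnothing .\tag{10}$$

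The forward implication is Lemma 5 with $E_\sigma=E_{k,|\sigma|}$. Conversely, suppose that some $E_{k,n}$ is infinite. Then $a\mapsto\min(E_{k,n}\cap[a,\infty))$ is computable. By Lemma 3, $E_{k,n}$ meets all but finitely many segments, so the right side of (10) fails.

The right side of (10) is $\Sigma^0_2$ relative to $Z$. So every $\Pi^0_3$ set, and hence every $\Sigma^0_4$ set, is c.e. in $Z'$. This applies to both $0'''$ and its complement, which proves (9). Since $Z\le_TX$, part 1 follows. ∎

### Part 2: no separating sequence is computable in $0''$

Suppose that $X\le_T0''$. We first show that $Y_1\le_TZ\oplus0'$, using the classical computation function of a limit approximation.

By the limit lemma, $Y_1=\lim_sY^s$ for uniformly $0'$-computable sequences $Y^s$. Let $c(\tau)$ be the least $s\ge|\tau|$ such that $\tau\prec Y^s$. This function is partial $0'$-computable, and it is defined on all prefixes of $Y_1$.

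Let $c_t(\tau)$ be the result of running its computation for $t$ steps with the stage-$t$ approximation of $0'$. We arrange that $c_0(\tau)$ is undefined and that $c_t(\tau)\le t$ whenever it is defined. Counting "undefined" as a value, put
$$E_\tau=\{t\ge1:c_t(\tau)\ne c_{t-1}(\tau)\}.$$
These sets are uniformly decidable. Each $E_m=E_{Y_1\restriction m}$ is finite and nonempty, and
$$m\le c(Y_1{\restriction}m)\le\max E_m.\tag{11}$$

The procedure that extracts $Y_1$ from $X$ can be run on any finite string $\sigma$. Its finite output grows monotonically with $\sigma$. Apply Lemma 5 to the union of the $E_\tau$ over all prefixes $\tau$ of this output. We obtain that for all large $j$ and all $m\le j$,
$$I_i\cap E_m=\varnothing\quad\text{for some }i\in[j,\Theta(j)].\tag{12}$$

Let $\kappa(j)$ be the least $j'>\Theta(j)$ with the following property: for all $|\tau|\le j$ and $i\le\Theta(j)$, if $E_\tau$ meets $[a_i,\infty)$, then it meets $[a_i,a_{j'})$. This involves finitely many $\Sigma^0_1$ questions, so $\kappa\le_TZ\oplus0'$.

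Suppose that $j$ is large, $m\le j$, and $\max E_m\ge a_{\kappa(j)}$. Take $i$ from (12). By the definition of $\kappa$, the first segment after $I_i$ that meets $E_m$ has index less than $\kappa(j)$. So there is an $m$-revival in $[j,\kappa(j))$.

Put $\psi(m)=a_{\kappa^{(2^m)}(m)}$, so that $\psi\le_TZ\oplus0'$. If $m$ is large and $\max E_m\ge\psi(m)$, the previous paragraph applies to each of $j=m,\kappa(m),\dots,\kappa^{(2^m-1)}(m)$. It gives $2^m$ distinct $m$-revivals, contrary to Lemma 6. With (11), we conclude that for some $m_0$,
$$c(Y_1{\restriction}m)\in[m,\psi(m)]\qquad(m\ge m_0).$$

To compute $Y_1(n)$ from $Z\oplus0'$, search for $m>\max(n,m_0)$ such that $Y^s(n)$ is constant for $s\in[m,\psi(m)]$. Such an $m$ exists because $Y^s(n)$ converges. The constant value is $Y_1(n)$, because the interval contains $c(Y_1{\restriction}m)$.

Thus $Y_1\le_TZ\oplus0'$, and symmetrically $Y_0\le_TZ\oplus0'$. By (F1), one of $Y_0,Y_1$ is ML-random relative to $Z$. By (F2),
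$$Z'\le_TZ\oplus0'\le_T0'' .$$
This contradicts (9). ∎

### Part 3: no $0'$-computable capital bounds

Suppose that $h\le_T0'$ and $\operatorname{cap}_e(X)\le h(e)$ for all $e$. We may assume that $h$ is a nondecreasing positive integer function. Let $h^*=h\circ\chi$, where $\chi$ is a nondecreasing $0'$-computable function dominating all computable functions. Then $h^*\le_T0'$, and the following holds.

> **(∗)** For every computable family of strategies indexed by tuples of a fixed length, and for all large $n$, every member whose indices are at most $n$ has capital at most $h^*(n)$ on $X$.

*Small clopen sets that capture $X$.* For $j\ge1$, choose $0'$-computably an integer $\ell_j\ge1$ with $(4/3)^{\ell_j}>h^*(2^{j+1})$. Fix a computable approximation $\ell_j[s]\ge1$ to it. Let $t_j$ be the least $t\ge1$ such that $\ell_j[s]=\ell_j$ for all $s\ge t$. Put
$$p_j=\big(2h^*(2^{j+1}+\ell_j)\big)^{-2}.$$

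Let $W_b=\bigcup_{1\le a<b}\big(V(a,b)\setminus V(a,b-1)\big)$. These sets are uniformly computable and clopen, and $\sum_b\lambda(W_b)<\infty$. Also $X\in W_{\beta(a)}$ for every $a$. Using $0'$, choose positive integers $\tau_1<\tau_2<\cdots$ with
$$\sum_{b>\tau_j}\lambda(W_b)\le2^{-t_j}p_j^2 .$$
Let $V_j=\bigcup_{\tau_j<b\le\tau_{j+1}}W_b$. Then $V_j$ depends only on the first $\tau_{j+1}$ bits, and $X\in V_j$ for infinitely many $j$.

*Cells.* Fix a computable approximation to the $0'$-computable tuples $(\ell_j,t_j,p_j,\tau_j,\tau_{j+1})$, with first coordinate $\ell_j[s]$. Let $E_j$ consist of the $s\ge1$ such that the approximation to the $j$th tuple changes at $s$, or its last coordinate at stage $s$ equals $s$. These sets are finite and uniformly decidable.

Form cells from $n=1$ and $E_j$. Give the cell starting at $s$ the head length $\ell_j[s]$. Then:

- a cell starts at $t_j$, and all cells from there on have head length $\ell_j$;
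- the last cell starts at or after $\tau_{j+1}$;
- the approximation to the tuple is correct at every stage lying in the last cell.

For large $j$ there are at most $2^{j+1}$ long bodies. To see this, note that at most $j$ long bodies contain a segment of index below $j$. Every other finite long body contains a segment of index at least $j$, and is immediately followed by a point of $E_j$. The index of the last segment contained in such a body is a $j$-revival. By Lemma 6, applied with $E_\tau=E_{|\tau|}$, there are fewer than $2^j$ such bodies. Including the infinite body gives at most $j+2^j$ in total.

*Two computable families of strategies.*

- $R_{j,k}$ reads the bodies from left to right, skipping all heads, until it reaches its $k$th checkpoint.
- $S_{j,k,i}$ moves from left to right and reads every head. It skips a body if the head has an $i$th bit and that bit is 0. It reads the other bodies, until it reaches its $k$th checkpoint.

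When either strategy stops, at a checkpoint $b$, it takes the stage-$b$ approximation of the tuple to be correct. It reads any unread bits below $t_j$ without betting. It then makes the final bet described below, doing nothing if the approximated data make that description meaningless.

Put $F=[t_j,b)$, and let $V\subseteq2^F$ be the section of $V_j$ above $X{\restriction}t_j$. When $b$ is the checkpoint of the infinite body, the data are correct and $V$ has density at most $p_j^2$. Form $V^*$ with $p=p_j$.

The strategy $S_{j,k,i}$ stakes its whole capital on $V^*$ along the skipped bodies in $F$.

The strategy $R_{j,k}$ knows the restriction $z$ of $X$ to the bodies in $F$. It stakes its whole capital on the following set of *bad* assignments to the heads in $F$.

- If $z\notin V^*$, the bad set is $V_z$.
- If $z\in V^*$, call $i\in[1,\ell_j]$ *good* if two conditions hold: the $i$th bit of the last head is 1, and the factors over the bodies in $F$ whose head has $i$th bit 0 have product at least $p_j^{-1/2}$. An assignment is bad if no $i$ is good.

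*The contradiction.* Take a large $j$ with $X\in V_j$. Let $k\le2^{j+1}$ be the number of long bodies. Then $R_{j,k}$ stops at the checkpoint $b$ of the infinite body.

If $z\notin V^*$, the bad set has density at most $p_j$. If $z\in V^*$, all factors in the last body equal 1, because $V$ does not depend on that body. Lemma 4 with $K=2$, together with the independent $i$th bit of the last head, shows that each $i$ is good with probability at least $1/4$. Different values of $i$ use different head bits. So in this case the bad set has density at most $(3/4)^{\ell_j}$.

In both cases the density is less than $1/h^*(2^{j+1})$. By (∗) applied to $R_{j,k}$, the true heads are not bad. Since $X{\restriction}F\in V$, the true heads lie in $V_z$. Therefore $z\in V^*$, and some $i\le\ell_j$ is good.

For this $i$ the infinite body is not skipped. Let $k'\le k$ be the number of long bodies that are not skipped. Then $S_{j,k',i}$ stops at $b$, and its final capital is at least
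$$p_j^{-1/2}=2h^*(2^{j+1}+\ell_j).$$
All its indices are at most $2^{j+1}+\ell_j$, so this contradicts (∗). ∎

## 7. Proof of Corollary C

**Jumps and sequences.** Take $\mu$ and $h$ from Theorem A, and put
$$\mathcal P=\{X\in\operatorname{supp}\mu:\operatorname{cap}_e(X)\le h(e)\text{ for all }e\}.$$
By the construction, $\mathcal P$ is a nonempty $\Pi^0_1(0'')$ class of separating sequences. By Theorem B(2) it has no $0''$-computable member. Hence every nonempty $\Pi^0_1(0'')$ subclass of $\mathcal P$ has at least two members.

Given $D\ge_T0'''$, we use the forcing of Jockusch and Soare (see [DH]). Start with $\mathcal P$, and do the following at step $e$.

1. Intersect the current class with $\{X:\Phi_e^X(e)\text{ diverges}\}$ if the intersection is nonempty.
2. Find the shortest $\sigma$ such that both $\sigma0$ and $\sigma1$ have extensions in the current class. Restrict the class to the extensions of $\sigma D(e)$.

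Let $X$ lie in all the resulting classes. The questions asked are decidable in $0'''$. So $D$ computes the construction, and hence computes $X'$. The oracle $X\oplus0'''$ also recovers the construction, and hence computes $D$. With Theorem B(1),
$$X'\le_TD\le_TX\oplus0'''\le_TX'.$$

Thus every degree $\ge\mathbf 0'''$ is the jump of a separating sequence. By Theorem B(1), no other degree is. Taking $D=0'''$ gives a separating $X\le_T0'''$, and Theorem B(2) excludes $0''$.

**Measures.** Theorem A gives the upper bound. Suppose that a $0'$-computable probability measure gives positive mass to the separating sequences. This measure is the image of $\lambda$ under an almost everywhere defined $0'$-computable map, namely its inverse distribution function. By Theorem B(1), $0'''\le_T(R\oplus0')'$ for a set of $R$ of positive measure. The two parts of (F3) then give $0'''\le_T0''$, a contradiction.

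**Capital bounds.** Theorem A gives the upper bound. A sequence whose capitals are bounded by some function is KL-random, so Theorem B(3) gives the lower bound. It also shows that a sequence with computably bounded capitals is ML-random.

Conversely, the sets $\{X:\exists e\ \operatorname{cap}_e(X)>2^{e+k}\}$ form an ML-test, by the maximal inequality. So every ML-random $X$ has the computable bound $e\mapsto2^{e+k}$ for some $k$. ∎

## References

[BDS] L. Bienvenu, V. Delle Rose, T. Steifer, *Probabilistic vs deterministic gamblers*, arXiv:2112.04460.

[DH] R. Downey, D. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.

[K] B. Kjos-Hanssen, *Base dependence and lowness for Kolmogorov–Loveland randomness*, arXiv:2611.39150, 2026.

[LM] C. Liu, B. Meng, *Separating Kolmogorov–Loveland randomness from Martin-Löf randomness*, arXiv:2611.31004, 2026.

[MMNRS] W. Merkle, J. S. Miller, A. Nies, J. Reimann, F. Stephan, *Kolmogorov–Loveland randomness and stochasticity*, Ann. Pure Appl. Logic 138 (2006), 183–210.

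[NST] A. Nies, F. Stephan, S. Terwijn, *Randomness, relativization and Turing degrees*, J. Symbolic Logic 70 (2005), 515–535.

[P] T. Petrović, *Kolmogorov-Loveland betting strategies lose the Betting game on open sets*, Theoret. Comput. Sci. 1037 (2025), 115177; arXiv:2403.19817.
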